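\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mq}{\overline{M}}

\begin{document}

\title[A Short Construction of Ancient Solutions]{A Short Construction of Ancient Solutions to Mean Curvature Flow from Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mramor and Payne that an unstable minimal hypersurface in $\R^{n+1}$, with bounded geometry and either periodic or asymptotically flat, is the backward limit of a mean convex ancient flow on each of its sides. The hypotheses provide a bounded positive eigenfunction of the Jacobi operator. After division by this eigenfunction, the flow equation is solved for all negative times by one application of the contraction principle. The proof uses only textbook linear theory. It also gives the rate of convergence and a strict sign for the mean curvature.
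\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow is ancient if it is defined for all sufficiently negative times. Such flows appear when one rescales near a singularity, so it is of interest to know how varied they can be. The most familiar examples are either convex or are solitons, that is, flows whose time slices differ from one another only by rigid motions and homotheties.
\medskip

Unstable minimal hypersurfaces are a source of examples of neither kind, since a gradient flow should have trajectories leaving each unstable critical point. Choi and Mantoulidis \cite{ChM} constructed such trajectories from closed minimal submanifolds of Riemannian manifolds, and Bourni and Franz \cite{BF} treated the free boundary problem. One-sided ancient flows out of self-shrinkers were constructed by Chodosh, Choi, Mantoulidis and Schulze \cite{CCMS}. For minimal hypersurfaces of $\R^{n+1}$, the difficulty is that none of them is closed. Mramor and Payne \cite{MP} overcame this by a geometric compactness argument. Han \cite{Han} and Choi, Huang and Lee \cite{CHL} later used spectral methods, assuming finite total curvature, to obtain families of ancient flows with as many parameters as the Morse index. Their assumption excludes all nonflat periodic surfaces. Table \ref{table} compares these arguments with the present one.

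\begin{table}[ht]
\caption{Ancient flows out of minimal hypersurfaces in $\R^{n+1}$}\label{table}
\small
\begin{tabular}{|p{1.3cm}|p{3.6cm}|p{8.6cm}|}
\hline
 & Hypersurfaces & Main steps\\
\hline
\cite{MP} & Asymptotically flat or periodic & Flows of parallel surfaces; Brakke--White regularity; escape from a tubular neighborhood; a limit of recentered flows; control of the centers\\
\hline
\cite{Han} & Finite total curvature & Decay of eigenfunctions; heat kernel bounds off the unstable eigenspace; contraction in weighted spaces\\
\hline
\cite{CHL} & Finite total curvature & Eigenfunction expansions and contraction on large balls; a limit of solutions; pointwise asymptotics\\
\hline
Here & As in \cite{MP} & One positive eigenfunction; one contraction\\
\hline
\end{tabular}
\end{table}

We now fix the terms of the theorem. Hypersurfaces are connected and have no boundary. Let $M$ be a minimal hypersurface with unit normal $\nu$ and second fundamental form $A$. It is \emph{unstable} if
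\begin{equation}\label{unstable}
\mu:=\int_M \big(|A|^2f^2-|\nabla f|^2\big)>0\quad\text{for some }f\in C^\infty_c(M)\text{ with }\int_M f^2=1.
\end{equation}
It has a \emph{uniform tubular neighborhood} if $(x,s)\mapsto x+s\nu(x)$ embeds $M\times(-\delta,\delta)$ for some $\delta>0$. It is \emph{periodic} if it is invariant under an infinite discrete group $\Gamma$ of rigid motions acting freely.\footnote{Freeness is no restriction. By Bieberbach's theorem a discrete group of rigid motions has a torsion-free subgroup of finite index. This subgroup acts freely, and passing to it preserves \eqref{hyp}.} From \emph{asymptotic flatness} we use only that $|A|\to0$ at infinity, with no rate.

\begin{thm}[{Mramor--Payne \cite[Theorem 1.1]{MP}}]\label{main}
Let $n\geq2$, and let $M^n\subset\R^{n+1}$ be a properly embedded, two-sided, unstable minimal hypersurface with bounded curvature and a uniform tubular neighborhood. Assume that $M$ is
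\begin{enumerate}
\item asymptotically flat, or
\item periodic with compact fundamental domain, or
\item periodic with asymptotically flat fundamental domain.
\end{enumerate}
Then there are two ancient mean curvature flows $M^+_t$ and $M^-_t$, $t\leq0$, which lie on opposite sides of $M$ and converge to $M$ smoothly and uniformly as $t\to-\infty$. Their time slices are embedded and nonconvex, their mean curvature vanishes nowhere, and neither flow is a soliton.
\end{thm}

Applied to the catenoid, the theorem gives ancient solutions in every dimension $n\geq 2$ that are mean convex, nonconvex and not solitons \cite[Corollary 1.2]{MP}. We treat the three cases together. Taking $\Gamma$ trivial in case (1), each of them implies that
\begin{equation}\label{hyp}
\{|A|^2\geq c\}\ \text{ is a compact subset of }\ \Mq:=M/\Gamma\ \text{ for every }c>0.
\end{equation}

The idea of the proof is as follows. Conditions \eqref{unstable} and \eqref{hyp} give a bounded function $\phi>0$ with $L\phi=\lambda\phi$ and $\lambda>0$, where $L=\Delta+|A|^2$ is the Jacobi operator. We look for the flow as the normal graph of
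\begin{equation}\label{ansatz}
u=\eps\,\phi\,\big(e^{\lambda t}+e^{2\lambda t}z\big),\qquad t\leq0.
\end{equation}
The first term solves the linearized equation $u_t=Lu$. In the resulting equation for $z$ the potential $|A|^2$ cancels, and the zeroth order term that remains has the favorable sign. Thus the maximum principle inverts the linear part, and no spectral decomposition is needed. The nonlinear part carries a factor $\eps$, so there is a small solution $z$. Every assertion of the theorem is then read off from \eqref{ansatz}.
\medskip

The closest earlier work is \cite{CHL}. For finite total curvature, that paper proves estimates like \eqref{harnack} below, shows that one family of its solutions has the form \eqref{ansatz} with $z$ bounded, and deduces mean convexity from this. Our contribution is to use \eqref{ansatz} for the existence proof itself, which removes the spectral theory and with it the need for finite index. The ingredients are classical. Finding an unstable trajectory as a fixed point is the Lyapunov--Perron method (see \cite{Lu}, and \cite{ChM,Han} in this setting). Division by $\phi$ is the ground state transform, or Doob's $h$-transform (see \cite{Pi}).

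\section{Preliminaries, Geometric and Linear}

Throughout, $M$ is as in Theorem \ref{main}. We take $A=-d\nu$ and $H=\operatorname{tr}A$, so that the mean curvature vector is $H\nu$.

\subsection{Standard estimates}

Since $M$ is complete and $|A|$ is bounded, there is $r>0$ such that every $p\in M$ has a neighborhood in $M$ which is the graph, over $B_{4r}\subset T_pM$, of a function with gradient and Hessian bounded independently of $p$. This function solves the minimal surface equation, so by interior Schauder estimates each of its derivatives is bounded on $B_{3r}$ independently of $p$. We use the graphs over $B_{3r}$ as charts, and write $U_p\subset U'_p$ for the parts over $B_r\subset B_{2r}$. We call a function or tensor \emph{uniformly smooth} if it and each of its derivatives, in all variables, are bounded in these charts independently of $p$. The metric and $A$ are uniformly smooth.
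\medskip

Fix $\alpha\in(0,1)$ and let $P=M\times(-\infty,0]$. For $p\in M$ and $s\leq0$ consider the cylinders
\[
Z=U_p\times(s-1,s]\ \subset\ Z'=U'_p\times(s-2,s].
\]
We write $C^{k,\alpha}(Z)$ for the parabolic H\"older space of order $k+\alpha$ in space and $(k+\alpha)/2$ in time. The Banach space $C^{k,\alpha}(P)$ is defined by the norm $\|z\|_{k,\alpha}=\sup_Z\|z\|_{C^{k,\alpha}(Z)}$. Besides the maximum principle and the variational description of the first Dirichlet eigenfunction, we use three facts about linear equations. See \cite[Chapters 6 and 8]{GT} for the first and \cite[Chapters III and IV]{LSU} for the others.

\begin{enumerate}
\item[(E)] If $L\phi=\lambda\phi$ in the chart at $p$ and $|\lambda|\leq\sup|A|^2$, then $\|\phi\|_{C^k(U_p)}\leq C_k\sup_{U'_p}|\phi|$. If also $\phi\geq0$, then Harnack's inequality $\sup_{U'_p}\phi\leq C\phi(p)$ holds. The constants do not depend on $p$ or $\lambda$.
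\smallskip
\item[(S)] Let $D=\partial_t-a^{ij}\partial_i\partial_j-b^i\partial_i-c$ be uniformly parabolic on $Z'$ with coefficients in $C^{k,\alpha}(Z')$. A bounded classical solution of $Dz=h\in C^{k,\alpha}(Z')$ lies in $C^{k+2,\alpha}(Z)$, and
\[
\|z\|_{C^{k+2,\alpha}(Z)}\leq C\Big(\|h\|_{C^{k,\alpha}(Z')}+\sup_{Z'}|z|\Big).
\]
Here $C$ depends only on $n,r,k,\alpha$, the ellipticity and the norms of the coefficients.
\smallskip
\item[(D)] Let $\Omega\Subset M$ be a smooth domain and $D$ a uniformly parabolic operator with smooth coefficients on $\overline\Omega\times[s,0]$. If $h$ is H\"older continuous and vanishes near the parabolic boundary, then $Dz=h$ has a unique classical solution vanishing on that boundary.
\end{enumerate}

\subsection{The flow as a normal graph}

For a function $u$ write $Ju=(u,\nabla u,\nabla^2u)$. Fix $\rho>0$ with $\rho\sup|A|\leq\frac12$, and suppose $|Ju|\leq\rho$. In an orthonormal frame $e_i$ of $M$, the map $X=x+u\nu$ has derivatives $(I-uA)e_i+u_i\nu$. It is therefore an immersion, with induced metric and a normal vector given by
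\[
\hat g_{ij}=\big((I-uA)^2\big)_{ij}+u_iu_j,\qquad N=\nu-W,\quad\text{where } W=(I-uA)^{-1}\nabla u.
\]
The graphs of $u(\cdot,t)$ move by mean curvature exactly when $\langle\partial_tX,N\rangle=\hat g^{ij}\langle\nabla_i\nabla_jX,N\rangle$, that is, when
\begin{equation}\label{graph}
u_t=\hat g^{ij}\Big(u_{ij}+A_{ij}-u(A^2)_{ij}+\big\langle u_iAe_j+u_jAe_i+u(\nabla_iA)e_j,\,W\big\rangle\Big).
\end{equation}
Call the right side $F(x,Ju)$. The function $F(x,\zeta)$ is uniformly smooth for $|\zeta|\leq\rho$, and $F(x,0)=H=0$. Since $\hat g^{ij}=\delta_{ij}+2uA_{ij}$ to first order, the linear part of $F$ is $\Delta u+2|A|^2u-|A|^2u=Lu$. By Taylor's formula, \eqref{graph} reads
\begin{equation}\label{taylor}
u_t-Lu=q(x,Ju)[Ju,Ju],
\end{equation}
where the bilinear form $q(x,\zeta)=\int_0^1(1-\sigma)\,\partial_\zeta^2F(x,\sigma\zeta)\,d\sigma$ is uniformly smooth for $|\zeta|\leq\rho$.

\subsection{A linear equation on all negative times}

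The following lemma is standard, and we include its proof for completeness.

\begin{lem}\label{linear}
Let $b$ be a uniformly smooth vector field on $M$, let $\lambda>0$, and set
\[
Dz=z_t-\Delta z-\langle b,\nabla z\rangle+\lambda z.
\]
There is a bounded linear map $T:C^{0,\alpha}(P)\to C^{2,\alpha}(P)$ with $DTh=h$.
\end{lem}

\begin{proof}
Exhaust $M$ by smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$ and put $P_j=\Omega_j\times(-j,0]$. Choose smooth cutoffs $0\leq\chi_j\leq1$ with compact support in $P_j$ and with $\chi_j=1$ on $P_{j-1}$. By (D), solve $Dz_j=\chi_jh$ on $P_j$ with zero data on the parabolic boundary. Comparison with constants gives $|z_j|\leq\lambda^{-1}\sup|h|$.

If $h\geq0$, the maximum principle also gives $0\leq z_j\leq z_{j+1}$ on $P_j$, so $z_j$ converges pointwise. Every $h$ is the difference of the nonnegative functions $h+\sup|h|$ and $\sup|h|$. Hence $Th:=\lim z_j$ always exists, and it is linear in $h$. By (S), on each cylinder $Z$ we have $\|z_j\|_{C^{2,\alpha}(Z)}\leq C\|h\|_{0,\alpha}$ for large $j$, with $C$ independent of $Z$ and $j$. This bound and the equation pass to the limit by Arzel\`a--Ascoli.
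\end{proof}

\section{Proof of Theorem \ref{main}}

We first find the eigenfunction, then solve for $z$ in \eqref{ansatz}, and finally check the geometric properties. The first step uses an exhaustion in the manner of Fischer-Colbrie and Schoen \cite{FCS}, together with the usual way of pushing a test function down a covering (see \cite{BMP}). Normalizing at the maximum is what makes the limit bounded.

\begin{lem}\label{eigen}
There are $\lambda>0$ and a smooth function $0<\phi\leq1$ on $M$ such that $L\phi=\lambda\phi$ and
\begin{equation}\label{harnack}
|\nabla^k\phi|\leq C_k\,\phi\qquad\text{for all }k\geq1.
\end{equation}
\end{lem}

\begin{proof}
The metric and $|A|^2$, and hence $L$, descend under the covering $\pi:M\to\Mq$. With $f$ as in \eqref{unstable}, define $\bar f(y)=\big(\sum_{\pi(x)=y}f(x)^2\big)^{1/2}$. This is a compactly supported Lipschitz function, and $|\nabla\bar f|^2(y)\leq\sum_{\pi(x)=y}|\nabla f|^2(x)$ almost everywhere by Cauchy--Schwarz. Thus
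\[
\int_{\Mq}\bar f^{\,2}=1,\qquad \int_{\Mq}\big(|A|^2\bar f^{\,2}-|\nabla\bar f|^2\big)\geq\mu.
\]

Exhaust $\Mq$ by connected, precompact, smooth domains $\Omega_j$ containing the support of $\bar f$. If $\Mq$ is compact, take $\Omega_j=\Mq$. Let $\phi_j>0$ be the first Dirichlet eigenfunction of $L$ on $\Omega_j$, written as $L\phi_j=\lambda_j\phi_j$ and normalized by $\max\phi_j=\phi_j(x_j)=1$. Testing with $\bar f$ shows that $\lambda_j\geq\mu$. Since $\Delta\phi_j(x_j)\leq0$, we get
\[
|A|^2(x_j)\geq\lambda_j\geq\mu>0.
\]
So the $\lambda_j$ are bounded, and by \eqref{hyp} the points $x_j$ stay in a compact set. By (E), along a subsequence $\lambda_j\to\lambda\geq\mu$, $x_j\to x_\infty$, and $\phi_j\to\phi$ smoothly on compact sets. The limit satisfies $L\phi=\lambda\phi$, $0\leq\phi\leq1$ and $\phi(x_\infty)=1$. Lift it to $M$. Harnack's inequality and connectedness give $\phi>0$, and the two estimates in (E) together give \eqref{harnack}.
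\end{proof}

It follows that $\phi$ and all the tensors $\phi^{-1}\nabla^k\phi$ are uniformly smooth. We may therefore divide by $\phi$ without losing control of any coefficient, even if $\phi$ decays at infinity.

\begin{prop}\label{fixed}
There is a constant $C$ such that, for every $\eps\neq0$ with $|\eps|$ small enough, equation \eqref{graph} has a solution on $P$ of the form
\[
u=\eps\,\phi\,\big(e^{\lambda t}+e^{2\lambda t}z\big),\qquad\|z\|_{2,\alpha}\leq C|\eps|.
\]
\end{prop}

\begin{proof}
Let $D$ and $T$ be as in Lemma \ref{linear}, with $b=2\phi^{-1}\nabla\phi$. For $u$ of the stated form, the equation $L\phi=\lambda\phi$ gives
\[
u_t-Lu=\eps e^{2\lambda t}\big(2\lambda\phi z+\phi z_t-\lambda\phi z-2\langle\nabla\phi,\nabla z\rangle-\phi\Delta z\big)=\eps e^{2\lambda t}\phi\,Dz.
\]
We also have
\[
Ju=\eps e^{\lambda t}\phi\,\xi(z),\qquad\text{where }\ \xi(z)=\phi^{-1}J\phi+e^{\lambda t}\phi^{-1}J(\phi z).
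\]
Dividing \eqref{taylor} by $\eps e^{2\lambda t}\phi$, we find that it is equivalent to
\begin{equation}\label{zeq}
Dz=\eps\,G_\eps(\xi(z)),\qquad\text{where }\ G_\eps(\xi)=\phi\;q\big(x,\eps e^{\lambda t}\phi\,\xi\big)[\xi,\xi].
\end{equation}

Let $\mathcal B$ be the closed unit ball of $C^{2,\alpha}(P)$. By the product rule and \eqref{harnack}, $\xi(z)$ is an affine function of $Jz$ with uniformly smooth coefficients. So $z\mapsto\xi(z)$ is Lipschitz from $\mathcal B$ to $C^{0,\alpha}(P)$, and some constant $R$ bounds both $\sup|\xi(z)|$ and $\|\xi(z)\|_{0,\alpha}$ on $\mathcal B$.

Suppose $|\eps|\leq\rho/R$. Since $e^{\lambda t}\phi\leq1$, we have $|Ju|\leq\rho$ for $z\in\mathcal B$. Moreover $G_\eps$ is a uniformly smooth function of $(x,t,\xi)$ for $t\leq0$ and $|\xi|\leq R$, with bounds independent of $\eps$. Because $C^{0,\alpha}(P)$ is an algebra and
\[
G_\eps(\xi)-G_\eps(\xi')=\Big(\int_0^1\partial_\xi G_\eps\big(\sigma\xi+(1-\sigma)\xi'\big)\,d\sigma\Big)(\xi-\xi'),
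\]
the map $z\mapsto G_\eps(\xi(z))$ is bounded and Lipschitz from $\mathcal B$ to $C^{0,\alpha}(P)$, uniformly in $\eps$. Hence $\Phi(z)=\eps\,TG_\eps(\xi(z))$ satisfies
\[
\|\Phi(z)\|_{2,\alpha}\leq C|\eps|,\qquad\|\Phi(z)-\Phi(z')\|_{2,\alpha}\leq C|\eps|\,\|z-z'\|_{2,\alpha}
\]
for $z,z'\in\mathcal B$. When $C|\eps|<1$, it is a contraction of $\mathcal B$, and its fixed point solves \eqref{zeq}.
\end{proof}

It remains to read off the properties of the flow.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{fixed} with one small positive and one small negative value of $\eps$. Let $M_t^+$ and $M_t^-$ be the normal graphs of the two solutions, and let $M_t$, with graph function $u$, denote either one.
\medskip

\noindent\emph{Smooth and uniform convergence.} The right side of \eqref{graph} is $\hat g^{ij}u_{ij}$ plus a function of $(x,u,\nabla u)$ that vanishes when $(u,\nabla u)=0$. So $u$ solves a homogeneous linear uniformly parabolic equation whose coefficients are uniformly smooth functions of $(x,u,\nabla u)$. If $u\in C^{k+1,\alpha}(P)$, these coefficients lie in $C^{k,\alpha}(P)$, and (S) gives $u\in C^{k+2,\alpha}(P)$. By induction $u$ is smooth, and (S) then gives
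\begin{equation}\label{decay}
\|u(\cdot,t)\|_{C^k(M)}\leq C_k\sup_{M\times(t-2,t]}|u|\leq C_k'\,e^{\lambda t}\qquad\text{for all }k\geq0,\ t\leq0.
\end{equation}

\noindent\emph{Sides, embeddedness and the sign of $H$.} Both $z$ and $z_t$ are $O(|\eps|)$ uniformly on $P$, so
\[
u=\eps e^{\lambda t}\phi\,\big(1+O(|\eps|)\big),\qquad u_t=\eps e^{\lambda t}\phi\,\big(\lambda+O(|\eps|)\big).
\]
For small $|\eps|$, both $u$ and $u_t$ have the sign of $\eps$ everywhere, and $|u|<\delta$. Thus $M_t^+$ and $M_t^-$ are embedded in opposite halves of the tubular neighborhood; in particular they are distinct. The mean curvature of $M_t$ with respect to $N/|N|$ equals its normal speed $u_t/|N|$, which vanishes nowhere.
\medskip

\noindent\emph{Nonconvexity.} By \eqref{unstable}, $A(p)\neq0$ at some $p\in M$. Being trace-free, $A(p)$ has eigenvalues of both signs. Since $|Ju|\leq R|\eps|$, for small $|\eps|$ every $M_t$ has principal curvatures of both signs at the point over $p$.
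\medskip

\noindent\emph{The flows are not solitons.} The ratio
\[
\sup_{M_t}|H|\Big/\sup_{M_t}|A|
\]
is invariant under rigid motions and homotheties, so it is constant in time along a soliton. Along our flow it is positive for every $t$. By \eqref{decay}, as $t\to-\infty$ its numerator tends to $0$ and its denominator tends to $\sup_M|A|>0$. Hence it is not constant.
\end{proof}

\section{Concluding Remarks}

The tubular neighborhood was used only to see that the graphs are embedded and lie on opposite sides of $M$. Without it, the same proof yields immersed ancient solutions, given by a positive and a negative graph function.
\medskip

Hypotheses (1)--(3) entered only in Lemma \ref{eigen}, where we needed \eqref{hyp} for the single value $c=\mu$. More generally, the conclusion of Theorem \ref{main} holds if (1)--(3) are replaced by the existence of a bounded positive solution of $L\phi=\lambda\phi$ with $\lambda>0$. Mramor and Payne expect that (1)--(3) can be dropped altogether. We do not settle this. An unstable $M$ with bounded curvature always carries a positive solution for some $\lambda>0$ (see \cite{FCS}), but our estimate for $G_\eps$ requires that solution to be bounded.
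\medskip

When $M$ is the catenoid, all the domains and cutoffs above can be chosen $O(n)\times O(1)$-invariant. Then $\phi$ and the iterates $\Phi^k(0)$ are invariant, and so are the flows $M_t^\pm$. An invariant ancient flow on the outer side of the catenoid is the starting point for the eternal solution in \cite[Theorem 1.3]{MP}. Its continuation to all positive times is a separate matter, which we have not revisited.

\end{document}
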